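# A short proof that circles minimize generalized tangent-point energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp lower bound of Döhrer and Dohmen for the generalized tangent-point energies $\mathrm{TP}^{(p,q)}$ of closed curves, together with its rigidity statement. One integration by parts, applied to the angle between tangent and chord, handles the whole range $2q<p<2q+1$. It also removes the convexity assumption previously needed in part of that range.

## 1 Introduction

Tangent-point energies measure both how much a curve bends and how close it comes to touching itself. They go back to Buck and Orloff [3] and to Gonzalez and Maddocks [6]. The two-parameter version considered here is due to Blatt and Reiter [2]. For $\mathbb T=\mathbb R/\mathbb Z$ and an injective curve $\gamma\in W^{1,1}(\mathbb T,\mathbb R^n)$, it reads

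$$
\mathrm{TP}^{(p,q)}(\gamma)=\int_{\mathbb T}\int_{\mathbb T}\frac{|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))|^q}{|\gamma(y)-\gamma(x)|^p}\,|\gamma'(x)|\,|\gamma'(y)|\,dx\,dy .
$$

Here $P_v^\perp$ is the orthogonal projection onto $v^\perp$, and the integrand is zero where $\gamma'(x)=0$. We call $\gamma$ *convex* if its image is the boundary of a convex subset of a two-dimensional plane.

One expects such energies to be minimized, at fixed length, by the round circle. Abrams, Cantarella, Fu, Ghomi and Howard [1] proved this for most of O'Hara's energies. For $\mathrm{TP}^{(2q,q)}$ it is a result of Volkmann and Blatt [9, §5]. Döhrer and Dohmen [4, Theorems 1.1 and 1.2] proved it for $q\ge1$ in the following situations:

- for all curves, if $p\in[q+1,2q+1)\cap[2q-2,4q-2]$ or $p=q+1$;
- for convex curves, if $p\in(2q,2q+1)$.

They conjectured that it holds for all curves whenever $q+1\le p<2q+1$. Dohmen and von der Mosel [5] have since treated hypersurfaces by integral geometry. For curves, their results concern the plane, with either $p=2q$, or $q\ge3$ and $\max\{q+1,2q-4\}\le p\le 2q-2$.

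### 1.1 Main Results

We assume that

$$
q\ge1\qquad\text{and}\qquad \max\{q+1,\,2q-2\}\le p<2q+1\quad\text{or}\quad p=q+1. \tag{1}
$$

This range contains both ranges from [4].

**Theorem 1.1 (Sharp lower bound).** *Assume (1). Every injective $\gamma\in W^{1,1}(\mathbb T,\mathbb R^n)$ of length $L$ satisfies*

$$
\mathrm{TP}^{(p,q)}(\gamma)\ \ge\ L^{q+2-p}\pi^{p-q}\int_0^1\sin(\pi w)^{2q-p}\,dw
= L^{q+2-p}\pi^{p-q}\,\frac{\Gamma\big(\frac{2q-p+1}{2}\big)}{\sqrt\pi\,\Gamma\big(\frac{2q-p+2}{2}\big)}. \tag{2}
$$

*Circles attain this bound.*

**Theorem 1.2 (Rigidity).** *Assume (1), and suppose that $\gamma$ attains equality in (2).*

1. *If $(p,q)=(2,1)$, the curve $\gamma$ is convex.*
2. *In every other case, the image of $\gamma$ is a circle.*

These statements include Theorems 1.1 and 1.2 of [4]. They also cover nonconvex curves for $1\le q<\frac32$ and $4q-2<p<2q+1$, so the conjecture above holds for all $q\le3$. We make no claim about the remaining range $q+1<p<2q-2$, which those theorems do not cover either.

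The proof starts from three elementary estimates, Lemma 2.1 and the two parts of Lemma 3.1. They are known and also underlie [4]; each is proved here in a few lines. The simplification lies in what follows them.

- For $p>2q$, the argument in [4] fixes the arc distance $w$ between the two points and applies a reverse Hölder inequality. This stops at $p=4q-2$. Convex curves then need a second proof, based on a Wirtinger inequality for sphere-valued maps and its extension to $BV$. We instead bound the sine of the tangent-chord angle by a tangent line and integrate by parts in $w$. This one step replaces both proofs and uses no Wirtinger inequality.
- For $p\le2q$, we follow the strategy of [4], a reduction to the line $p=q+1$. Bernoulli's inequality turns its three cases into one computation.
- All cases of Theorem 1.2(2) follow from the pointwise identity (5). We do not have to show first that minimizers are planar or convex. The inscribed angle theorem and Blaschke's rolling theorem, used in [4], are not needed.

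Sections 2 and 3 contain the notation and the lemmas. Both theorems are proved in Section 4. Section 5 records the consequence for fractional Willmore energies.

## 2 Preliminaries

The energy does not change when we pass to the arc length parametrization, and both sides of (2) are homogeneous of degree $q+2-p$ under dilations. Hence we assume from now on that

$$
\gamma:\mathbb R/\pi\mathbb Z\to\mathbb R^n\ \text{ is injective and Lipschitz, with } |\gamma'|=1 \text{ a.e.}
$$

For $u\in\mathbb R/\pi\mathbb Z$ and $w\in(0,\pi)$, define the chord length and the Gauss map by

$$
r=|\gamma(u+w)-\gamma(u)|,\qquad \varphi=\frac{\gamma(u+w)-\gamma(u)}{r}.
$$

Write $P=P^\perp_\varphi$, and let $\alpha\in[0,\pi]$ be the angle between $\gamma'(u)$ and $\varphi$. We set

$$
k=\frac{|P\gamma'(u)|}{r}=\frac{\sin\alpha}{r},\qquad k_*=\frac{|P\gamma'(u+w)|}{r},\qquad \rho=\sin w .
$$

Double integrals are taken over $(u,w)\in\mathbb R/\pi\mathbb Z\times(0,\pi)$. The map $(u,w)\mapsto(u+w,\pi-w)$ exchanges the endpoints of the chord. It preserves the measure, $r$ and $\rho$, and it interchanges $k$ and $k_*$. We call it *the swap*.

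With $b=2q-p$, inequality (2) becomes

$$
\mathrm{TP}^{(p,q)}(\gamma)=\iint k^q r^b\ \ge\ \iint\rho^b . \tag{3}
$$

On a circle of length $\pi$ we have $r=\rho$, $\alpha=w$ and $k=1$, so circles give equality. The second expression in (2) is Euler's Beta integral.

The following chord estimate goes back to Lükő [8]; see also [1, Theorem 5]. We use it only for $p\le2q$.

**Lemma 2.1.** *If $0\le b\le2$, then $\iint r^b\le\iint\rho^b$.*

*Proof.* Expand $\gamma(u)=\sum_{j\in\mathbb Z}c_je^{2iju}$. Parseval's identity and $|\sin jw|\le|j|\sin w$ give

$$
\frac1\pi\int_0^\pi r^2\,du=\sum_j4\sin^2(jw)\,|c_j|^2\le\rho^2\sum_j4j^2|c_j|^2=\frac{\rho^2}{\pi}\int_0^\pi|\gamma'|^2\,du=\rho^2 .
$$

Apply Jensen's inequality to the concave function $t\mapsto t^{b/2}$ and integrate in $w$. $\square$

## 3 Two lemmas on the Gauss map

Differentiating $\varphi$ gives, almost everywhere,

$$
\partial_w\varphi=\frac{P\gamma'(u+w)}{r},\qquad \partial_u\varphi=\frac{P(\gamma'(u+w)-\gamma'(u))}{r}. \tag{4}
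$$

Part (i) of the next lemma rests on an observation of Blatt [9, §5]. Part (ii) comes from the Fenchel-type inequality of Döhrer and Dohmen [4, Theorem 1.4(i)]. Its proof is the classical hemisphere argument for Fenchel's theorem; compare [7].

**Lemma 3.1.**

*(i) For almost every $u$, the function $\alpha(u,\cdot)$ is locally Lipschitz on $(0,\pi)$, has the limits $0$ at $w=0$ and $\pi$ at $w=\pi$, and satisfies $|\partial_w\alpha|\le k_*$ a.e.*

*(ii) For every $w\in(0,\pi)$, we have $\int_0^\pi(k+k_*)\,du\ge2\pi$.*

*Proof.* (i) Fix $u$ such that $\gamma'(u)$ exists and has length one. By injectivity, $\varphi(u,\cdot)$ is a locally Lipschitz path on the unit sphere. It runs from $\gamma'(u)$ to $-\gamma'(u)$, and by (4) its speed is $k_*$. The claim follows because $\alpha$ is the spherical distance from $\gamma'(u)$ to $\varphi$.

(ii) By (4), the integral is at least the length of the Lipschitz loop $\varphi(\cdot,w)$. Suppose that this length is less than $2\pi$. Choose points $e_1,e_2$ that divide the loop into two arcs of equal length. For every $u$, the spherical distances $d_i$ from $\varphi(u,w)$ to $e_i$ satisfy $d_1+d_2<\pi$. Therefore

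$$
\langle\varphi,e_1+e_2\rangle=\cos d_1+\cos d_2>0\quad\text{for all }u.
$$

This contradicts $\int_0^\pi r\varphi\,du=\int_0^\pi(\gamma(u+w)-\gamma(u))\,du=0$. $\square$

The second lemma is needed only for Theorem 1.2. It is a form of the familiar fact that a curve meeting every chord at equal angles is a circle.

**Lemma 3.2.** *If $k=k_*$ and $k\,(k_*-\partial_w\alpha)=0$ almost everywhere, then the image of $\gamma$ is a circle.*

*Proof.* Differentiating $\cos\alpha=\langle\gamma'(u),\varphi\rangle$ in $w$ and using (4), we get

$$
\langle P\gamma'(u),P\gamma'(u+w)\rangle=-r^2k\,\partial_w\alpha .
$$

Consequently,

$$
\frac{|P(\gamma'(u)+\gamma'(u+w))|^2}{r^2}=(k-k_*)^2+2k\,(k_*-\partial_w\alpha). \tag{5}
$$

The right-hand side vanishes a.e. At $(u,w)=(x-t,2t)$, the left-hand side is the squared speed of the locally Lipschitz path $t\mapsto\varphi(x-t,2t)$. So this path is constant for almost every $x$, and letting $t\to0$ identifies the constant:

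$$
\gamma'(x)=\frac{\gamma(x+t)-\gamma(x-t)}{|\gamma(x+t)-\gamma(x-t)|}\qquad\text{for all } t\in(0,\tfrac\pi2). \tag{6}
$$

For fixed $t$, the right-hand side is as regular in $x$ as $\gamma$ is. By induction $\gamma$ is smooth, and (6) holds for every $x$.

By (6), the vector

$$
\gamma(x+t)-\gamma(x-t)=2t\gamma'(x)+\tfrac13t^3\gamma'''(x)+o(t^3)
$$

is a multiple of $\gamma'(x)$. Hence so is $\gamma'''(x)$. Since $\gamma''\perp\gamma'$, it follows that $\kappa=|\gamma''|$ is constant and that $\gamma'''=-\kappa^2\gamma'$. The curve is closed, so $\kappa>0$. Thus

$$
\gamma'(x)=\cos(\kappa x)\,\gamma'(0)+\sin(\kappa x)\,\gamma''(0)/\kappa
$$

with orthonormal vectors $\gamma'(0)$ and $\gamma''(0)/\kappa$. This describes a circle. $\square$

## 4 Minimizing the tangent-point energies

We prove (3) in Sections 4.1 and 4.2, which establishes Theorem 1.1. Throughout, we may assume that the energy is finite.

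### 4.1 The case $p>2q$

Put $s=-b\in(0,1)$ and $h(w)=\rho^{-s}-1\ge0$.

Consider the numbers $k^q(\rho/r)^s$, $kr/\rho$ and $1$, with weights $1$, $s$ and $q-1$. Their weighted geometric mean is $k$, so the AM–GM inequality gives

$$
(q+s)\,k\ \le\ k^q\Big(\frac\rho r\Big)^s+s\,\frac{kr}{\rho}+q-1. \tag{7}
$$

Since the sine is concave on $[0,\pi]$,

$$
\frac{kr}{\rho}=\frac{\sin\alpha}{\sin w}\ \le\ 1+(\alpha-w)\cot w. \tag{8}
$$

Insert (8) into (7) and multiply by $\rho^{-s}$. As $h'=-s\rho^{-s}\cot w$, the result is

$$
k^qr^{-s}-\rho^{-s}\ \ge\ (q+s)\,\rho^{-s}(k-1)+h'(w)\,(\alpha-w). \tag{9}
$$

We want to integrate the last term by parts. From $r\le\min\{w,\pi-w\}\le\frac\pi2\rho$ and $k\le1+k^q$ we get

$$
\rho^{-s}k\le\rho^{-s}+(\tfrac\pi2)^s\,k^qr^{-s}.
$$

So $\rho^{-s}k$ is integrable, and by the swap so is $\rho^{-s}k_*$. Since $h$ decreases on $(0,\frac\pi2)$, Lemma 3.1(i) shows for almost every $u$ that

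$$
h(\varepsilon)\,|\alpha(u,\varepsilon)-\varepsilon|\le\int_0^\varepsilon h\,(k_*+1)\,dw\longrightarrow0\qquad(\varepsilon\to0).
$$

The boundary term at $\pi-\varepsilon$ tends to zero in the same way. Using $h\ge0$ and Lemma 3.1(i) again, we find

$$
\lim_{\varepsilon\to0}\int_\varepsilon^{\pi-\varepsilon}h'(w)\,(\alpha-w)\,dw=-\int_0^\pi h\,(\partial_w\alpha-1)\,dw\ \ge\ -\int_0^\pi h\,(k_*-1)\,dw .
$$

Now integrate (9), first in $w$ and then in $u$, and symmetrize with the swap:

$$
\begin{aligned}
\iint k^qr^{-s}-\iint\rho^{-s}
&\ \ge\ \iint\Big[(q+s)\rho^{-s}(k-1)-h\,(k_*-1)\Big]\\
&\ =\ \iint\Big[(q+s-1)\rho^{-s}+1\Big]\Big(\frac{k+k_*}{2}-1\Big).
\end{aligned}
$$

The weight in the last integral is positive and depends only on $w$. By Lemma 3.1(ii), this integral is nonnegative, which proves (3). $\square$

### 4.2 The case $p\le 2q$

Here $b\ge0$, and we use the convention $0^0=1$. Put $\theta=q/(b+1)$. By (1) we have $\theta\ge1$, and either $\theta=1$ or $b\le2$. Bernoulli's inequality, applied to $k^{b+1}$, gives

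$$
k^qr^b\ \ge\ \theta\,k^{b+1}r^b-(\theta-1)\,r^b . \tag{10}
$$

In particular, $k^{b+1}r^b$ is integrable. The swap and the relation $kr=\sin\alpha$ yield

$$
\iint k^{b+1}r^b-\iint k_*\sin^b\alpha=\frac12\iint r^b\,(k^b-k_*^b)(k-k_*)\ \ge\ 0. \tag{11}
$$

By Lemma 3.1(i), for almost every $u$,

$$
\int_0^\pi k_*\sin^b\alpha\,dw\ \ge\ \int_0^\pi\sin^b\alpha\;\partial_w\alpha\,dw=\int_0^\pi\sin^bt\,dt. \tag{12}
$$

Integrating (10) and inserting (11) and (12), we obtain

$$
\iint k^qr^b\ \ge\ \iint\rho^b+(\theta-1)\iint(\rho^b-r^b).
$$

The last term vanishes if $\theta=1$, and it is nonnegative by Lemma 2.1 if $b\le2$. This proves (3) and completes the proof of Theorem 1.1. $\square$

### 4.3 The case of equality

*Proof of Theorem 1.2.* If equality holds in (3), every estimate used in its proof is an equality almost everywhere.

Let $p>2q$. The sine is strictly concave on $[0,\pi]$, so equality in (8) forces $\alpha=w$ and $kr=\rho$. Equality in (7) forces $k^q(\rho/r)^s=kr/\rho$, which now reads $k^{q+s}=1$. Using the swap, we get $k=k_*=\partial_w\alpha=1$ a.e., and Lemma 3.2 applies.

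Let $p\le2q$ and $q>1$. If $b>0$, equality in (11) gives $k=k_*$ a.e. If $b=0$, then $\theta>1$, so equality in (10) gives $k=1$ a.e., and the swap gives $k_*=1$ a.e. In both cases, equality in (12) shows that $\partial_w\alpha=k_*$ at almost every point where $\sin\alpha>0$, that is, where $k>0$. Again Lemma 3.2 applies.

The remaining case is $(p,q)=(2,1)$. For almost every $u$, equality in (12) says that the spherical path $\varphi(u,\cdot)$ from $\gamma'(u)$ to $-\gamma'(u)$ has length $\pi$. It therefore traces half of a great circle, and $\gamma$ lies in a closed half-plane whose edge contains $\gamma(u)$. In particular, $\gamma$ is planar. An injective closed curve does not lie on a line, so its convex hull $K$ has interior points in that plane. We have shown that $\gamma(u)\in\partial K$ for almost every $u$, hence for all $u$ by continuity. A simple closed curve contained in the simple closed curve $\partial K$ is all of $\partial K$. Thus $\gamma$ is convex. $\square$

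## 5 Fractional Willmore energies

For completeness, we repeat the deduction of [4, Theorem 1.3]. Let $E\subset\mathbb R^2$ be a convex body with perimeter $L$ and inner unit normal $\nu$. For $s\in(0,1)$ and $m\ge1$, its fractional Willmore energy is, up to a normalizing constant,

$$
\mathcal W_{s,m}(E)=\int_{\partial E}\bigg|\int_{\partial E}\frac{\langle\nu(y),x-y\rangle}{|x-y|^{2+s}}\,d\mathcal H^1(y)\bigg|^m d\mathcal H^1(x).
$$

**Corollary 5.1.** *We have*

$$
\mathcal W_{s,m}(E)\ge L^{1-ms}\Big(\pi^{1+s}\int_0^1\sin(\pi w)^{-s}\,dw\Big)^m,
$$

*and disks are the only convex bodies attaining this bound.*

*Proof.* By convexity the kernel is nonnegative, so its double integral is $\mathrm{TP}^{(2+s,1)}(\partial E)$. Jensen's inequality gives $\mathcal W_{s,m}(E)\ge L^{1-m}\,\mathrm{TP}^{(2+s,1)}(\partial E)^m$, with equality for disks. Now apply Theorems 1.1 and 1.2. $\square$
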